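\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rb}{\overline{\mathbb{R}}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ln}{\widehat L_n}
\newcommand{\ph}{\widehat p_n}
\newcommand{\nG}[1]{\lVert #1\rVert_G}
\newcommand{\nI}[1]{\lVert #1\rVert_\infty}
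\newcommand{\ip}[2]{\langle #1,#2\rangle_G}
\newcommand{\dto}{\rightsquigarrow}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the joint central limit theorem\\
for independence testing in contamination models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the bivariate contamination model $L=(1-p)F_0+pF$, where only $F_0$ is
known, Lopez, Milhaud and Vandekerkhove test the independence of the
coordinates of $F$ by minimising a Cram\'er--von Mises contrast over the
weight. Their main result is a joint functional central limit theorem for the
minimiser and the fitted discrepancy, under the null hypothesis and under
fixed alternatives, with remainders of order $n^{-1/2}$. We give a short proof
of this theorem under its original assumptions. We start from the claimed
linear approximation of the estimator, check that the slope of the contrast at
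that point is of second order, and compare two values of the contrast through
an exact identity. No consistency theorem, preliminary rate, first-order
condition for the estimator or implicit function theorem is needed, and one
comparison serves for both hypotheses. The argument is deterministic and
bounds the remainders for every sample.
\end{abstract}

\section{Introduction}\label{sec:intro}

A contamination model mixes a source whose law is given with a second source
about which nothing is assumed. In dimension two, the data are i.i.d.\ vectors
with cumulative distribution function (cdf)
\begin{equation}\label{eq:model}
  L=(1-p^\ast)F_0+p^\ast F,
\end{equation}
where only $F_0$ is specified and $p^\ast\in(0,1)$. The univariate version is a
standard tool in multiple testing \citep{Efron2001}, and its estimation was
studied by \citet{BDV2006} and \citet{PatraSen2016}, among others.
\citet{MPSV2024} proposed the Inversion--Best Matching (IBM) principle for
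testing hypotheses on the second source. \citet{LMV2026} applied it to
\[
  H_0:\ F=F_1\otimes F_2\qquad\text{against}\qquad H_1:\ F\ne F_1\otimes F_2,
\]
the functions $F_1,F_2$ being the marginals of $F$. A related construction,
with two unlabelled samples and a scalar moment condition that is quadratic in
the mixing coefficient, is due to \citet{HNK2026}.

The IBM test solves~\eqref{eq:model} for $F$ at each trial weight, measures
the distance from the solution to the product of its marginals, and minimises
over the weight. Its limit theory rests on Theorem~3.4 of \citet{LMV2026},
restated below as Theorem~\ref{thm:clt}. The proof given there, which is the
only one we know, first localises the estimator, by an identification
inequality under $H_0$ and by an almost sure consistency theorem under $H_1$.
It then shows that the estimator is an interior point, writes its first-order
condition, applies the mean value theorem, and controls the curvature at a
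random intermediate point. The last steps could be replaced by the implicit
function theorem, or by the Newton--Kantorovich bounds of
\citet{Kuchibhotla2018}. These tools describe a nearby critical point,
however, and since the contrast need not be convex, one would still have to
identify that point with the global minimiser. For the same reason, the
convexity method of \citet{HjortPollard1993} does not apply.

The present note never localises the estimator. Its contributions are as
follows.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item An exact identity relates the values of the contrast at any two points
  of the parameter set. Under either hypothesis, the assumptions make one
  coefficient in this identity positive (Lemma~\ref{lem:key}).
\item A single use of the identity, at the claimed linear approximation, gives
  an expansion with quadratic remainder that is valid for every sample
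  (Theorem~\ref{thm:det}).
\item The full joint central limit theorem then follows from Donsker's theorem
  (Theorem~\ref{thm:clt}), and with it the limit laws of the test statistic
  (Corollary~\ref{cor:stat}).
\end{enumerate}

The devices involved are classical. Comparing a criterion at the estimator
with its value at a one-step approximation is the method of
\citet{Pollard1985}, where it comes after consistency and a rate have been
obtained. That quadratic growth turns a small slope into a small distance is
standard in perturbation analysis \citep[Prop.~4.32]{BonnansShapiro2000}, and
\citet{Kuchibhotla2018} advocates deriving asymptotic expansions from
deterministic inequalities. The quadratic form of the discrepancy in $1/p$,
the linear maps of Section~\ref{sec:asympt} and the statements of
Theorem~\ref{thm:clt} and Corollary~\ref{cor:stat} are due to
\citet{LMV2026}. What we add is that the comparison can be made exact on the
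whole parameter set, so that nothing has to precede it. No result of that
paper is assumed.

Section~\ref{sec:model} sets up the contrast and states the identity,
Section~\ref{sec:asympt} gives the limit theory, and
Section~\ref{sec:discussion} comments on the scope of the argument. The proofs
are in the Appendix.

\paragraph{Notation.} Every cdf is regarded as a function on
$\Rb^2=[-\infty,+\infty]^2$. We write $\mathcal B$ for the closed subspace of
Borel functions in $(\ell^\infty(\Rb^2),\nI\cdot)$. For $w\in\mathcal B$, put
$w^{(1)}=w(\cdot,+\infty)$ and $w^{(2)}=w(+\infty,\cdot)$, and let
$(f\otimes g)(\bu)=f(u_1)g(u_2)$. A probability measure $G$ on $\R^2$ is fixed
throughout. The inner product and norm of $L^2(G)$ are $\ip\cdot\cdot$ and
$\nG\cdot$, so that $\nG w\le\nI w$. The arrow $\dto$ and the symbol $O_P$ are
understood with outer probabilities, as in \citet{vdVW1996}.

\section{Inverted families and growth of the contrast}\label{sec:model}

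\subsection{The discrepancy and the contrast}

The weight ranges over $\Theta=[\theta_l,\theta_u]\subset(0,1]$, and its inverse
$t=1/p$ over the compact interval $T=[1/\theta_u,1/\theta_l]$. Let $M$ be any cdf
on $\R^2$; it will be either $L$ or the empirical cdf. Solving
$M=(1-p)F_0+pN$ gives $N=F_0+t(M-F_0)$. The IBM discrepancy and contrast are
\[
  D_M(t)=N-N^{(1)}\otimes N^{(2)},\qquad \delta_M(t)=\nG{D_M(t)}^2 .
\]
Set $K_0=F_0-F_0^{(1)}\otimes F_0^{(2)}$ and
$\beta(w)=w-w^{(1)}\otimes F_0^{(2)}-F_0^{(1)}\otimes w^{(2)}$. Multiplying out,
\begin{equation}\label{eq:poly}
\begin{gathered}
  D_M(t)=K_0+tB_M-t^2C_M,\qquad D_M'(t)=B_M-2tC_M,\\
  B_M=\beta(M-F_0),\qquad C_M=(M-F_0)^{(1)}\otimes(M-F_0)^{(2)} .
\end{gathered}
\end{equation}
Note that $\nI{B_M}\le3$ and $\nI{C_M}\le1$.

Let $p^c$ minimise the population contrast $d(p)=\delta_L(1/p)$ over $\Theta$.
Write $t^c=1/p^c$, $D^c=D_L(t^c)$, $D_c'=D_L'(t^c)$ and
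\begin{equation}\label{eq:J}
  J^c=\delta_L''(t^c)=2\nG{D_c'}^2-4\ip{D^c}{C_L}.
\end{equation}

\subsection{Assumptions and a two-point identity}

With $\Delta=(F_1-F_0^{(1)})\otimes(F_2-F_0^{(2)})$, the hypotheses of
\citet[Thm.~3.4]{LMV2026} read as follows.

\begin{assumption}\label{A}
One of the following holds.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $H_0$ is true, $\theta_l<p^\ast<\theta_u$, and
  $c_G:=\inf_{t\in T}\nG{K_0+p^\ast t\Delta}>0$.
\item $H_1$ is true, $p^c$ is the only minimiser of $d$ on $\Theta$,
  $\theta_l<p^c<\theta_u$, and the second derivative $\ddot d(p^c)$ is positive.
\end{enumerate}
\end{assumption}

For $s,t\in T$, define
\begin{equation}\label{eq:Q}
  Q_M(s,t)=\nG{B_M-(s+t)C_M}^2-2\ip{D_M(s)}{C_M}.
\end{equation}
In particular, $J^c=2Q_L(t^c,t^c)$.

\begin{lemma}[Two-point identity]\label{lem:key}\leavevmode
\begin{enumerate}[label=(\roman*),leftmargin=*]
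\item For every cdf $M$ and all $s,t\in T$,
\begin{equation}\label{eq:key}
  \delta_M(t)-\delta_M(s)=2(t-s)\ip{D_M(s)}{D_M'(s)}+(t-s)^2\,Q_M(s,t).
\end{equation}
\item Under Assumption~\ref{A}, $t^c$ is interior to $T$,
\[
  \ip{D^c}{D_c'}=0\qquad\text{and}\qquad q:=\min_{t\in T}Q_L(t^c,t)>0 .
\]
Thus $J^c\ge2q>0$. In case~(a), $p^c=p^\ast$.
\end{enumerate}
\end{lemma}

\begin{remark}
Part~(ii) does not require convexity. In case~(a) with $K_0=0$, the proof gives
$Q_L(t^c,t)=p^{\ast4}t^2\nG\Delta^2$ and
$\delta_L(t)=p^{\ast4}t^2(t-t^c)^2\nG\Delta^2$. The contrast then has a local
maximum at $t^c/2$, which is interior to $T$ when $p^\ast<\theta_u/2$.
\end{remark}

\section{Estimator, test statistic and limit theory}\label{sec:asympt}

\subsection{A deterministic expansion}

Put $A=L-F_0$. For $w\in\mathcal B$, let
$\gamma^\ast(w)=w^{(1)}\otimes A^{(2)}+A^{(1)}\otimes w^{(2)}$ and, under
Assumption~\ref{A},
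\begin{equation}\label{eq:maps}
\begin{aligned}
  \mathcal L_c(w)&=t^c\beta(w)-(t^c)^2\gamma^\ast(w),&\qquad
  \ell_c(w)&=\ip{\mathcal L_c(w)}{D_c'}+\ip{D^c}{\mathcal L_c'(w)},\\
  \mathcal L_c'(w)&=\beta(w)-2t^c\gamma^\ast(w),&
  \Phi_c(w)&=\mathcal L_c(w)-\frac{2\ell_c(w)}{J^c}\,D_c' .
\end{aligned}
\end{equation}
These linear maps are bounded on $\mathcal B$, because
$\nI{\beta(w)}\le3\nI w$ and $\nI{\gamma^\ast(w)}\le2\nI w$.

\begin{theorem}[Expansion for every cdf]\label{thm:det}
Under Assumption~\ref{A}, there is a constant $c_0$, depending only on
$(F_0,L,G,\Theta)$, such that for every cdf $M$ and every minimiser
$\widehat t$ of $\delta_M$ on $T$,
\begin{equation}\label{eq:det}
  \Bigl|\frac1{\widehat t}-p^c-\frac{2(p^c)^2}{J^c}\,\ell_c(M-L)\Bigr|
  +\bigl\lVert D_M(\widehat t\,)-D^c-\Phi_c(M-L)\bigr\rVert_\infty
  \le c_0\nI{M-L}^2 .
\end{equation}
\end{theorem}

The proof applies~\eqref{eq:key} with $t=\widehat t$ and with the explicit point
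$s=t^c-2\ell_c(M-L)/J^c$. The only property of $\widehat t\in T$ that it uses is
$\delta_M(\widehat t\,)\le\delta_M(s)$.

\subsection{The limit theorem under both hypotheses}

Let $\Ln$ be the empirical cdf of $n$ independent copies $\bm X_1,\dots,\bm X_n$
of a vector $\bm X$ with cdf $L$. The IBM estimator $\ph$ is any minimiser of
$p\mapsto\delta_{\Ln}(1/p)$ on $\Theta$. Set
\[
  \G_n=\sqrt n\,(\Ln-L),\qquad
  \W_n=\sqrt n\,\bigl(D_{\Ln}(1/\ph)-D^c\bigr),\qquad
  \mathsf T_n=n\,\delta_{\Ln}(1/\ph),
\]
the last quantity being the test statistic. Denote by $\mathsf e_\bx$ the cdf of
the unit mass at $\bx\in\R^2$.

We use Donsker's theorem in the following form
\citetext{\citealp{Dudley1966}; \citealp[Ex.~2.1.3 and~2.5.4]{vdVW1996}}. For
every cdf $L$ on $\R^2$,
\begin{equation}\label{eq:donsker}
  \G_n\dto\G\quad\text{in }\ell^\infty(\Rb^2),
\end{equation}
where $\G$ is a tight centred Gaussian process with covariance
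$L(\bu\wedge\bv)-L(\bu)L(\bv)$. As $\mathcal B$ is closed and contains $\G_n$, the
limit lies in $\mathcal B$ almost surely and the convergence holds in
$\mathcal B$.

\begin{theorem}[Joint central limit theorem; \citealp{LMV2026}]\label{thm:clt}
Under Assumption~\ref{A}, $J^c>0$, $p^c=p^\ast$ in case~(a), and
\begin{equation}\label{eq:lin}
  \sqrt n\,(\ph-p^c)=\frac{2(p^c)^2}{J^c}\,\ell_c(\G_n)+O_P(n^{-1/2}),\qquad
  \nI{\W_n-\Phi_c(\G_n)}=O_P(n^{-1/2}).
\end{equation}
Moreover, in $\R\times\ell^\infty(\Rb^2)$,
\begin{equation}\label{eq:joint}
  \bigl(\sqrt n\,(\ph-p^c),\ \W_n\bigr)\dto\Lambda(\G),\qquad\text{where}\quad
  \Lambda(w)=\Bigl(\frac{2(p^c)^2}{J^c}\,\ell_c(w),\ \Phi_c(w)\Bigr).
\end{equation}
The limit is centred Gaussian and has the same covariance as
$\Lambda(\mathsf e_{\bm X})$.
\end{theorem}

The coordinates $\ell_c(\mathsf e_\bx)$ and $\Phi_c(\mathsf e_\bx)(\bu)$ are the
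influence functions called $\lambda_c(\bx)$ and $\phi_{c,\bu}(\bx)$ in the original
statement. The limit laws of the test statistic follow at once.

\begin{corollary}[Test statistic]\label{cor:stat}\leavevmode
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item In case~(a), let $\Psi=K_0+\Delta$, let $\Pi$ be the orthogonal projection
of $L^2(G)$ on the line spanned by $\Psi$, and let
$\xi=\G-\G^{(1)}\otimes F_2-F_1\otimes\G^{(2)}$. Then
\[
  \bigl(\sqrt n\,(\ph-p^\ast),\ \mathsf T_n\bigr)\dto
  \Bigl(-\frac{\ip\xi\Psi}{\nG\Psi^2},\ \frac{\nG{(I-\Pi)\xi}^2}{p^{\ast2}}\Bigr).
\]
\item In case~(b),
$\mathsf T_n=n\,d(p^c)+2\sqrt n\,\ip{D^c}{\mathcal L_c(\G_n)}+O_P(1)$. In
particular, $\mathsf T_n\to\infty$ in probability when $d(p^c)>0$.
\end{enumerate}
\end{corollary}

\begin{remark}[Finite samples]
By~\eqref{eq:det}, both remainders in~\eqref{eq:lin} are at most
$c_0\nI{\G_n}^2/\sqrt n$ for every sample. \citet{Kiefer1961} showed that
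$\PP(\nI{\G_n}>r)\le c_1e^{-r^2}$ for all $L$, $n$ and $r\ge0$, with an absolute
constant $c_1$. The remainders therefore exceed $c_0x/\sqrt n$ with probability
at most $c_1e^{-x}$, for every $n$ and every $x\ge0$.
\end{remark}

\section{Discussion}\label{sec:discussion}

Two features of~\eqref{eq:key} account for the length of the proof. Since the
identity holds on all of $T$, one inequality excludes the endpoints, the other
critical points and the nearby competitors together. Since it is centred at the
one-step approximation, it also yields the remainder $O_P(n^{-1/2})$
in~\eqref{eq:lin}. Comparing values of a quadratic approximation centred at
$t^c$, with a uniform bound on its error, would give only $O_P(n^{-1/4})$. We
have not optimised $c_0$, which deteriorates when $q$ is small or $p^c$ is near
an endpoint of $\Theta$. The multiplier bootstrap and the data-driven choice of
$G$ are separate results of \citet{LMV2026} and are not revisited here.

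\appendix
\section{Proofs}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:key}}

(i) By~\eqref{eq:poly}, $D_M(t)=D_M(s)+(t-s)V$, where
\[
  V=B_M-(s+t)C_M=D_M'(s)-(t-s)C_M .
\]
Expand the squared norm, using the first expression of $V$ in $\nG V^2$ and the
second in $\ip{D_M(s)}V$. This gives~\eqref{eq:key}.

(ii) \emph{Case (a).} Let $t^\ast=1/p^\ast$. Since $F_0+t^\ast(L-F_0)=F$ is a
product, $D_L(t^\ast)=0$, that is, $B_L=t^\ast C_L-p^\ast K_0$. Also
$C_L=p^{\ast2}\Delta$. Hence
\begin{equation}\label{eq:null}
  B_L-(t^\ast+t)C_L=-p^\ast(K_0+p^\ast t\Delta),
\end{equation}
and $Q_L(t^\ast,t)\ge p^{\ast2}c_G^2>0$ on $T$. By~\eqref{eq:key},
$\delta_L(t)=(t-t^\ast)^2Q_L(t^\ast,t)$. Thus $t^c=t^\ast$ and $D^c=0$, and all the
claims follow.

\emph{Case (b).} As $t^c$ is an interior minimiser,
$2\ip{D^c}{D_c'}=\delta_L'(t^c)=0$. So~\eqref{eq:key} reads
$\delta_L(t)-\delta_L(t^c)=(t-t^c)^2Q_L(t^c,t)$, and uniqueness of the minimiser
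gives $Q_L(t^c,t)>0$ for $t\ne t^c$. At $t=t^c$, the chain rule gives
$2Q_L(t^c,t^c)=J^c=(p^c)^4\ddot d(p^c)>0$. A positive polynomial on the compact
interval $T$ has a positive minimum. \qed

\subsection{Proof of Theorem~\ref{thm:det}}

Let $w=M-L$ and $\eps=\nI w\le1$. Below, $O(\eps^k)$ is a number or a function
bounded in absolute value by $\eps^k$ times a constant that depends only on
$(F_0,L,G,\Theta)$. The left side of~\eqref{eq:det} is $O(1)$, so it suffices
to treat $\eps$ below a threshold depending on the same data. Put
\[
  h=-\frac{2\ell_c(w)}{J^c}=O(\eps),\qquad s=t^c+h .
\]
For small $\eps$ we have $s\in T$, because $t^c$ is interior.

\emph{Step 1: the slope at $s$.} By~\eqref{eq:poly}, $B_M=B_L+\beta(w)$ and
$C_M=C_L+\gamma^\ast(w)+w^{(1)}\otimes w^{(2)}$, the last term being $O(\eps^2)$.
Substituting these and $s=t^c+h$ in~\eqref{eq:poly},
\begin{align}
  D_M(s)&=D^c+\mathcal L_c(w)+hD_c'+O(\eps^2),\label{eq:value}\\
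  D_M'(s)&=D_c'+\mathcal L_c'(w)-2hC_L+O(\eps^2).\notag
\end{align}
Taking the inner product, and using~\eqref{eq:J} and~\eqref{eq:maps},
\[
  \ip{D_M(s)}{D_M'(s)}
  =\underbrace{\ip{D^c}{D_c'}}_{=\,0}
  +\underbrace{\ell_c(w)+\tfrac12hJ^c}_{=\,0}+O(\eps^2)=O(\eps^2).
\]

\emph{Step 2: the comparison.} The differences $B_M-B_L$, $C_M-C_L$, $s-t^c$ and
$D_M(s)-D^c$ are all $O(\eps)$. By~\eqref{eq:Q}, for small $\eps$,
\[
  Q_M(s,t)=Q_L(t^c,t)+O(\eps)\ge q/2\qquad\text{for all }t\in T .
\]
Therefore~\eqref{eq:key} and Step~1 give
\[
  0\ \ge\ \delta_M(\widehat t\,)-\delta_M(s)\ \ge\
  \frac q2\,|\widehat t-s|^2-O(\eps^2)\,|\widehat t-s| ,
\]
that is, $\widehat t=s+O(\eps^2)$. Consequently
$1/\widehat t=p^c-(p^c)^2h+O(\eps^2)$. Since $\nI{D_M'(t)}\le3+2/\theta_l$ on $T$,
we also get from~\eqref{eq:value}
\[
  D_M(\widehat t\,)=D_M(s)+O(\eps^2)=D^c+\Phi_c(w)+O(\eps^2).
\]
These two expansions are~\eqref{eq:det}. \qed

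\subsection{Proof of Theorem~\ref{thm:clt}}

The first two claims are in Lemma~\ref{lem:key}(ii). Take $M=\Ln$
in~\eqref{eq:det} and multiply by $\sqrt n$. The remainders in~\eqref{eq:lin}
are then at most $c_0\nI{\G_n}^2/\sqrt n$, which is $O_P(n^{-1/2})$
by~\eqref{eq:donsker}. Since $\Lambda$ is continuous on $\mathcal B$, we have
$\Lambda(\G_n)\dto\Lambda(\G)$, a tight limit, and Slutsky's lemma
gives~\eqref{eq:joint}.

It remains to identify the law of the limit. Each real coordinate $f$ of
$\Lambda$ is a finite linear combination of point evaluations and of integrals
of $w(\bv)$, $w^{(1)}(v_1)$ and $w^{(2)}(v_2)$ against $G$ with bounded Borel
weights. By Fubini's theorem, $\bx\mapsto f(\mathsf e_\bx)$ is bounded and Borel,
and $f(L)=\EE f(\mathsf e_{\bm X})$. Hence
\[
  f(\G_n)=\frac1{\sqrt n}\sum_{i=1}^n\bigl(f(\mathsf e_{\bm X_i})-\EE f(\mathsf e_{\bm X})\bigr).
\]
By the multivariate central limit theorem, any finitely many coordinates of
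$\Lambda(\G)$ are jointly centred Gaussian, with the covariances of the
corresponding coordinates of $\Lambda(\mathsf e_{\bm X})$. \qed

\subsection{Proof of Corollary~\ref{cor:stat}}

By definition, $\mathsf T_n=\nG{\sqrt n\,D^c+\W_n}^2$.

(i) Here $D^c=0$, and~\eqref{eq:null} at $t=t^\ast$ gives $D_c'=-p^\ast\Psi$, so that
$J^c=2p^{\ast2}\nG\Psi^2$. As $F_0^{(j)}+t^\ast A^{(j)}=F_j$, we have
$\mathcal L_c(\G)=t^\ast\xi$. Thus $\ell_c(\G)=-\ip\xi\Psi$ and
$\Phi_c(\G)=t^\ast(I-\Pi)\xi$. Apply the continuous mapping theorem
to~\eqref{eq:joint}.

(ii) Expand the square and use~\eqref{eq:lin}. We have $\nG{D^c}^2=d(p^c)$ and
$\nG{\W_n}=O_P(1)$, while $\ip{D^c}{D_c'}=0$ gives
$\ip{D^c}{\Phi_c(\G_n)}=\ip{D^c}{\mathcal L_c(\G_n)}$. \qed

\end{document}
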